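\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dan}{\dim_{\mathrm{an}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Counting spinor groups]{Counting spinor groups with good reduction in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a 2-dimensional global field $K$ and a divisorial set of places $V$, let $N_n$ be the number of spinor groups of $n$-dimensional quadratic forms over $K$ with good reduction on $V$. Chernousov, Rapinchuk and Rapinchuk proved that $N_n$ is finite if $\mathrm{char}\,K\neq2$. We settle the finiteness question in characteristic $2$, for every $V$ and every $n\geqslant5$. The answer is a geometric condition on the places missing from $V$, and it depends on the parity of $n$. We also replace finiteness by a count. For large odd $n$ we compute $N_n$ exactly if $K$ has no orderings, and asymptotically otherwise. In characteristic $\neq2$, the function $N_n$ is eventually a quasi-polynomial, whose degree is the number of real components of a model.
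\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $K$ be a \emph{2-dimensional global field}, that is, the function field of a curve over a number field or of a surface over a finite field. A set $V$ of discrete valuations of $K$ is \emph{divisorial} if it is the set of prime divisors of a normal separated scheme of finite type over $\Z$ with function field $K$. For $n\geqslant5$, let $N_n=N_n(K,V)$ be the number of $K$-isomorphism classes of groups $\Spin_n(q)$ with good reduction at every $v\in V$. We study the following question.

\vskip2mm

\noindent $(*)$ \emph{For which $K$, $V$ and $n$ is $N_n$ finite, and how large is it?}

\vskip2mm

Over a global field, questions of this kind are answered by the Hasse principle; see Gross \cite{Gross} for groups over $\Z$. In dimension two, the main theorem of Chernousov, Rapinchuk and Rapinchuk \cite[Theorem 1.1]{CRR} says that $N_n<\infty$ if $\mathrm{char}\,K\neq2$. When no place of $V$ has residue characteristic $2$, their proof gives the estimate
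\begin{equation}\label{E:CRR}
N_n\leqslant|\Pic(V)/2|\cdot\prod_{i=1}^{[\log_2n]+1}|H^i(K,\mu_2)_V|
\end{equation}
in terms of unramified cohomology. Similar finiteness theorems have since been proved over some fields of higher dimension \cite{RR}, \cite{IR}, and for quaternionic skew-hermitian forms \cite{Sr}, \cite{IR}. These theorems exclude characteristic $2$, where Artin--Schreier extensions can produce infinite families. They also do not determine the number of groups. We address both points.

The answers involve the places that are \emph{not} in $V$. By resolution of singularities in dimension two \cite{Li}, there are a regular integral scheme $\fX$, proper over $\Z$ with function field $K$, and a divisor $R\subset\fX$ with strict normal crossings, such that $V$ is the set of prime divisors of
$$X=\fX\setminus R.$$
We fix these throughout. We call $R$ \emph{negative definite} if the intersection matrix of its components is; this includes the case $R=\varnothing$.

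\begin{thm}\label{T:two}
Let $K$ be a 2-dimensional global field of characteristic $2$, let $V$ be a divisorial set of places, and let $n\geqslant5$.

\smallskip

\noindent{\rm (i)} Only finitely many of the groups $\Spin_n(q)$ with good reduction on $V$ have a given even Clifford algebra $C_0(q)$.

\smallskip

\noindent{\rm (ii)} For even $n$, the number $N_n$ is finite if and only if $R$ is negative definite.

\smallskip

\noindent{\rm (iii)} For odd $n$, the number $N_n$ is finite if and only if either $R$ is negative definite, or $R$ lies in a finite union of fibers of a morphism from $\fX$ onto a curve whose generic fiber is a conic.
\end{thm}

For instance, if $X=\mathbb{A}^1\times\mathbb{P}^1$ over $\F_2$, then $N_n$ is finite precisely for odd $n$. Together with \cite{CRR}, Theorem \ref{T:two} answers the first half of $(*)$ in all cases.

For the second half we need two more invariants of $R$. The first is the \emph{dual graph} $\Gamma$. It has a vertex for each irreducible component of $R$, and an edge for each closed point lying on two components. Let $b$ be its first Betti number and $c$ the number of its connected components.

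The second is a polytope. Let $r$ be the number of connected components of the one-dimensional manifold $X(\R)$, and regard $s\in\R^r$ as a locally constant function on $X(\R)$. At a real point $j$ of $R$, this function has two one-sided limits $s_j^+$ and $s_j^-$. Put
\begin{equation}\label{E:norm}
\|s\|=\max\Bigl\{\ \max_{1\leqslant i\leqslant r}|s_i|,\ \ \max_{j,j'}\tfrac12\bigl(|s_j^++s_j^-|+|s_{j'}^+-s_{j'}^-|\bigr)\Bigr\},
\end{equation}
where $j,j'$ run over the pairs of real points lying on a common irreducible component of $R$. Let $P=\{s\in\R^r:\|s\|\leqslant1\}$.

\begin{thm}\label{T:count}
Let $K$ be a 2-dimensional global field and $V$ a divisorial set of places. Assume that ${}_2\Br(X)$ is finite, as is always the case if $\mathrm{char}\,K\neq2$. There is an integer $e$ with $0\leqslant e\leqslant\max(c-1,0)$ for which the following hold.

\smallskip

\noindent{\rm (i)} If $r=0$, then
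$$N_n=2^{b-e}\,|{}_2\Br(X)|$$
for all sufficiently large odd $n$. If $\mathrm{char}\,K>0$, this holds for all odd $n\geqslant7$.

\smallskip

\noindent{\rm (ii)} If $r>0$, then for odd $n$
$$N_n=2^{b-e}\,|{}_2\Br(X)|\cdot\mathrm{vol}(P)\cdot(n/8)^r+O(n^{r-1}).$$

\noindent{\rm (iii)} If $\mathrm{char}\,K\neq2$, then for all sufficiently large $n$, even or odd, $N_n$ is given by a quasi-polynomial all of whose constituents have degree $r$.
\end{thm}

In particular $e=0$ when $R$ is connected, which can always be achieved by removing finitely many places from $V$. As an example, for $X=\mathbb{G}_m^2$ over a finite field of odd order we find $N_n=16$ for odd $n\geqslant7$, while the right side of \eqref{E:CRR} is $128$. For $X=\mathrm{Spec}\,\Z[\frac12,t,(t^2-2)^{-1}]$ we find $N_n=n^3/6+O(n^2)$ for odd $n$.

Both theorems use a description of the group $I^2_V$ of Witt classes of even dimension and trivial discriminant that are unramified on $V$. Let $Q$ be the group of pairs $(\alpha,s)\in{}_2\Br(X)\times\Z^r$ such that $s_i\equiv0\pmod8$ if $\alpha$ is split along the $i$-th component of $X(\R)$, and $s_i\equiv4\pmod8$ if it is not.

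\begin{thm}\label{T:seq}
In every characteristic there is an exact sequence
$$0\longrightarrow H_1(\Gamma,\Z/2)\longrightarrow I^2_V\longrightarrow Q\stackrel{\delta}{\longrightarrow}\widetilde H_0(\Gamma,\Z/2),$$
where the map to $Q$ is given by the Clifford invariant and the signature, and both homology groups are understood to be zero if $R=\varnothing$.
\end{thm}

The integer $e$ in Theorem \ref{T:count} is defined by $2^e=|\mathrm{Im}\,\delta|$.

The arithmetic input for Theorem \ref{T:seq} is Kato's Hasse principle \cite{K3}, which is also used in \cite{CRR}. That an unramified Brauer class need not be the Clifford invariant of an unramified form was discovered, for curves over local fields, by Parimala and Sridharan \cite{PS}. Theorem \ref{T:two} relies in addition on the duality theorem of Jannsen, Saito and Zhao \cite{JSZ}. The polytope $P$ comes from the local-global principle of Br\"ocker \cite{Br} and Prestel \cite{Pr} for weak isotropy.

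We do not obtain an explicit threshold for $n$ in characteristic zero, or a closed formula for the leading coefficient when $n$ is even. Nor do we settle Conjecture A of \cite{CRR}, which concerns groups of all types over all finitely generated fields.

In \S\ref{S:Kato} we collect the facts we need about Witt groups and Kato's complex. Theorem \ref{T:seq} is proved in \S\ref{S:seq}, Theorem \ref{T:two} in \S\ref{S:two}, and Theorem \ref{T:count} in \S\ref{S:count}. In \S\ref{S:G2} we count groups of type $\mathsf G_2$.

\vskip3mm

\noindent{\bf Notations and conventions.} For a prime divisor $v$ of $\fX$, we write $K_v$ for the completion, $\cO_v$ for its valuation ring, and $\kappa(v)$ for the residue field, which is a global field. A group has \emph{good reduction} at $v$ if it extends from $K_v$ to a reductive group scheme over $\cO_v$. Quadratic forms over fields are assumed to define smooth quadrics. An even-dimensional form, or its Witt class, is \emph{unramified} at $v$ if over $K_v$ it has an $\cO_v$-lattice on which the form is integral and its polar form is unimodular. Such a lattice will be called \emph{unimodular}. If the form is isotropic, a unimodular lattice splits off a hyperbolic plane, so the notion depends only on the Witt class. In characteristic $2$, the discriminant means the Arf invariant, and $[1,a]$ denotes the form $u^2+uv+av^2$.

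\section{Witt groups and Kato's complex}\label{S:Kato}

\noindent{\bf 1. Witt groups.} For a field $F$, let $I^i(F)$ be the subgroup of the Witt group of even-dimensional quadratic forms generated by the scalar multiples of $i$-fold Pfister forms. Put $H^i(F)=H^i(F,\Z/2)$ if $\mathrm{char}\,F\neq2$. If $\mathrm{char}\,F=2$, let $H^i(F)$ be the cokernel of the Artin--Schreier map $\Omega_F^{i-1}\to\Omega_F^{i-1}/d\Omega_F^{i-2}$. In both cases $H^2(F)={}_2\Br(F)$, and there are isomorphisms
$$e_i\colon I^i(F)/I^{i+1}(F)\longrightarrow H^i(F)$$
by \cite{OVV} and \cite{K1}. The map $e_2$ is the Clifford invariant. A superscript $+$ will denote the subgroup of classes that vanish over every real closure of $F$.

Let $F$ be $K$ or $K_v$. Then
\begin{equation}\label{E:I4}
I^4(F)\ \text{ is torsion-free and }\ I^4(F)=2I^3(F).
\end{equation}
In characteristic $2$, both $I^4(F)$ and $2I^3(F)$ are zero, the first because $\Omega_F^3=0$. Otherwise $F(\sqrt{-1})$ has cohomological $2$-dimension at most $3$, and \eqref{E:I4} follows from \cite[\S35]{EKM}. By Pfister's local-global principle, a Witt class with zero signature is torsion. So an element of $I^4(F)$ is determined by its signature.

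\begin{lemma}\label{L:sign}
Let $F$ be $K$ or $K_v$. Every continuous $8\Z$-valued function on the space of orderings of $F$ is the signature of an element of $I^3(F)$. The map $e_3\colon I^3(F)^+\to H^3(F)^+$ is bijective.
\end{lemma}

\begin{proof}
A continuous integer-valued function $f$ is an integral combination of characteristic functions of sets $\{a_1>0,\dots,a_m>0\}$. Hence $2^mf$ is the signature of an element of $I^m(F)=2^{m-3}I^3(F)$ for large $m$. This proves the first assertion.

The map $e_3$ is injective on $I^3(F)^+$ by \eqref{E:I4}. A lift to $I^3(F)$ of an element of $H^3(F)^+$ has signature divisible by $16$. By the first assertion, we can make this signature zero by subtracting an element of $2I^3(F)$.
\end{proof}

The orderings of $K$ correspond to the transcendental points of $\fX(\R)$ and to the two sides of each algebraic point. So each ordering belongs to a component of $X(\R)$. The signature of a form is a step function on $\fX(\R)$, which can jump only at the real points of prime divisors where the form is ramified. In particular, an element of $I^2_V$ has a signature $s\in\Z^r$.

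\vskip2mm

\noindent{\bf 2. Completions.}

\begin{lemma}\label{L:local}
Let $v$ be a prime divisor of $\fX$.

\smallskip

\noindent{\rm (i)} The residue map $\partial_v\colon H^3(K_v)^+\to H^2(\kappa(v))^+$ is bijective.

\smallskip

\noindent{\rm (ii)} Let $\alpha\in{}_2\Br(\cO_v)={}_2\Br(\kappa(v))$. For each real place $j$ of $\kappa(v)$, let $s_j$ be an integer congruent to $0$ or $4$ modulo $8$ according as $\alpha$ is or is not split at $j$. Then there is a unique unramified class in $I^2(K_v)$ with Clifford invariant $\alpha$ and with signature $s_j$ at both orderings over each $j$.
\end{lemma}

\begin{proof}
(i) Write $\kappa=\kappa(v)$. If $\mathrm{char}\,\kappa\neq2$, then $H^3(K_v)=H^3(\kappa)\oplus H^2(\kappa)$, and $H^3(\kappa)^+=0$. If $\mathrm{char}\,\kappa=2$, then $[\kappa:\kappa^2]=2$, and the assertion is a theorem of Kato; see \cite{K2} and \cite[\S1]{K3}.

(ii) By Hensel's lemma, reduction identifies isometry classes of even-dimensional unimodular lattices over $\cO_v$ with those of even-dimensional forms over $\kappa$. The assertion is then the Hasse--Minkowski classification of forms over the global field $\kappa$.
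\end{proof}

\noindent{\bf 3. The complex.} Kato \cite[\S1]{K3} attaches a complex of residue maps to an excellent scheme such as $\fX$ or one of its henselizations. For $\fX$, the second differential sends a family of Brauer classes on the prime divisors to the sums of their local invariants over the closed points. His Hasse principle \cite[Theorems 0.7 and 0.8, Proposition 5.2]{K3} gives the exactness of
\begin{equation}\label{E:Kato}
0\to H^3(K)^+\to\bigoplus_{v}H^2(\kappa(v))^+\to\bigoplus_{x}\Z/2\to\Z/2\to0.
\end{equation}
Here $v$ runs over the prime divisors and $x$ over the closed points of $\fX$. Characteristic $2$ and residue characteristic $2$ are allowed.

In characteristic zero, Kato's statements compare the complex of the generic fiber of $\fX$ with those of the closed fibers and of the real fibers. The real fibers may be taken over the real closures of the field of constants. The map to their complexes is then surjective term by term, by Lemma \ref{L:sign} and class field theory. Passing to its kernel gives \eqref{E:Kato}.

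\begin{prop}\label{P:graph}
In the complex
\begin{equation}\label{E:KatoX}
H^3(K)^+\longrightarrow\bigoplus_{v\in V}H^2(\kappa(v))^+\longrightarrow\bigoplus_{x\in X\ \mathrm{closed}}\Z/2,
\end{equation}
the kernel of the first map is $H_1(\Gamma,\Z/2)$, and the homology in the middle is $\widetilde H_0(\Gamma,\Z/2)$.
\end{prop}

\begin{proof}
The terms of \eqref{E:Kato} indexed by points of $R$ form a subcomplex
$$\bigoplus_{v\notin V}H^2(\kappa(v))^+\longrightarrow\bigoplus_{x\in R\ \mathrm{closed}}\Z/2.$$
By class field theory, $H^2(\kappa(v))^+$ is the group of finitely supported $\Z/2$-valued functions with sum zero on the closed points of the component $v$. So the kernel of this map is $H_1(\Gamma,\Z/2)$ and its cokernel is $H_0(\Gamma,\Z/2)$. Now apply the long exact homology sequence and the exactness of \eqref{E:Kato}.
\end{proof}

\section{Proof of Theorem \ref{T:seq}}\label{S:seq}

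\noindent{\bf 1. The proof.} By purity for the Brauer group, the Clifford invariant of an element of $I^2_V$ lies in ${}_2\Br(X)$. So we have a homomorphism $I^2_V\to Q$. Its kernel consists of the elements of $I^3(K)^+$ that are unramified on $V$. By Lemma \ref{L:local}(ii), these are the elements that vanish over $K_v$ for all $v\in V$. Lemmas \ref{L:sign} and \ref{L:local}(i) identify this group with the kernel of the first map in \eqref{E:KatoX}, which is $H_1(\Gamma,\Z/2)$.

We now define $\delta$. Let $(\alpha,s)\in Q$. By the surjectivity of $e_2$ and Lemma \ref{L:sign}, there is $\varphi\in I^2(K)$ with Clifford invariant $\alpha$ and signature $s$. It is unique modulo $I^3(K)^+$. For $v\in V$, let $\varphi_v\in I^2(K_v)$ be the unramified class with the same Clifford invariant and signature, and put
$$\beta_v=\partial_v\,e_3(\varphi-\varphi_v)\in H^2(\kappa(v))^+.$$
Then $\beta_v=0$ if and only if $\varphi$ is unramified at $v$. In particular, almost all $\beta_v$ vanish.

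We claim that $(\beta_v)$ is a cycle in \eqref{E:KatoX}. Let $A$ be the henselization of $X$ at a closed point, and let $F$ be its field of fractions. The residue field of $A$ is finite, so $\Br(A)=0$ and $\varphi_F\in I^3(F)$. Let $\mathfrak p$ be a height one prime of $A$, lying over $v\in V$. The completion $F_{\mathfrak p}$ is an unramified extension of $K_v$. Its residue field $\kappa(\mathfrak p)$ is the henselization of $\kappa(v)$ at a finite place, so $I^3(\kappa(\mathfrak p))=0$. The class $\varphi_v$ is unramified and has trivial Clifford invariant over $F_{\mathfrak p}$, so it vanishes there. Therefore the restriction of $\beta_v$ to $\kappa(\mathfrak p)$ is $\partial_{\mathfrak p}e_3(\varphi_F)$. The invariants of these classes add up to zero, because the residue maps for $\mathrm{Spec}\,A$ form a complex. This proves the claim.

Let $\delta(\alpha,s)$ be the homology class of $(\beta_v)$. By Proposition \ref{P:graph}, it lies in $\widetilde H_0(\Gamma,\Z/2)$. Changing $\varphi$ changes $(\beta_v)$ by a boundary, and every boundary arises in this way by Lemma \ref{L:sign}. So $\delta$ is a well-defined homomorphism, and $\delta(\alpha,s)=0$ exactly when $\varphi$ can be chosen in $I^2_V$. \hfill$\Box$

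\vskip2mm

\noindent{\bf 2. From forms to groups.} We will use the following standard dictionary. We include the argument, since we need it in characteristic $2$ and in residue characteristic $2$.

\begin{lemma}\label{L:dict}
Let $n\geqslant5$, and let $v$ be a prime divisor of $\fX$.

\smallskip

\noindent{\rm (i)} For odd $n$, the isomorphism classes of groups $\Spin_n(q)$ correspond bijectively to the classes in $I^2(K)$ of the $(n+1)$-dimensional forms $\varphi$ that represent $1$. Here $e_2(\varphi)=[C_0(q)]$, and the group has good reduction at $v$ if and only if $\varphi$ is unramified at $v$.

\smallskip

\noindent{\rm (ii)} For even $n$, they correspond bijectively to the similarity classes of $n$-dimensional forms $q$. The group has good reduction at $v$ if and only if $\lambda q$ is unramified for some $\lambda\in K_v^\times$.
\end{lemma}

\begin{proof}
(i) The automorphism group scheme of the split spinor group is $\mathrm{SO}_n$. It is the stabilizer, in the split group $\mathrm{SO}_{n+1}$, of a vector of length $1$. The stabilizer in $\mathrm O_{n+1}$ is $\mathrm{SO}_n\times\Z/2$. So over $K$, $K_v$ or $\cO_v$, the forms of the spinor group correspond to pairs $(\varphi,x)$, where $\varphi$ is unimodular of rank $n+1$ and trivial discriminant, and $\varphi(x)=1$. The form $q$ is the restriction of $\varphi$ to $x^\perp$, and $C_0(\varphi)\simeq C_0(q)\times C_0(q)$. Over a field, the pair is determined by $\varphi$, by Witt's theorem.

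It remains to check that if $\varphi$ represents $1$ over $K_v$, then a unimodular lattice contains a vector of length $1$. If $\varphi$ is isotropic, such a vector can be found in a hyperbolic plane. If $\varphi$ is anisotropic, then so is its reduction, and the lattice contains every vector of length $1$.

(ii) See \cite[\S26]{KMRT} for the first assertion. For $n=8$, triality gives no further identifications: if a half-spin algebra is split, then $q$ is similar to a Pfister form, and the three algebras permuted by triality are isomorphic together with their quadratic pairs \cite[\S35]{KMRT}.

If the group has good reduction, then the torsor under the automorphism group extends to $\cO_v$. So does its reduction to $\mathrm{PGO}_n$, since the quotient by this subgroup is finite \'etale. We obtain an Azumaya $\cO_v$-algebra with a quadratic pair. The algebra is split, because its generic fiber is. Hence the pair is adjoint to a unimodular lattice similar to $q$. The converse is clear.
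\end{proof}

\section{Proof of Theorem \ref{T:two}}\label{S:two}

In this section $\fX$ is a smooth projective surface over a finite field of characteristic $p$, with canonical sheaf $\omega$. Dimensions and intersection numbers are taken over $\F_p$. A \emph{ruling} is a morphism from $\fX$ onto a curve whose generic fiber is a conic.

\vskip2mm

\noindent{\bf 1. The $p$-torsion of the Brauer group.} We begin with a statement about linear systems.

\begin{lemma}\label{L:growth}
If $R$ is negative definite or lies in fibers of a ruling, then $h^0(\omega(mR))$ is bounded. Otherwise there is $\varepsilon>0$ such that $h^0(\omega(mR))\geqslant\varepsilon m$ for all large $m$.
\end{lemma}

We will use two facts about an effective divisor $Z\subset\fX$. First, by Serre duality and the sequence $0\to\cO(-Z)\to\cO\to\cO_Z\to0$,
\begin{equation}\label{E:h1}
h^1(\cO_Z)=h^0(\omega(Z))+O(1),
\end{equation}
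uniformly in $Z$. Second, the map $\Pic(Z)\to\Pic(Z_{\mathrm{red}})$ is surjective, and its kernel $U(Z)$ is the group of $\F_p$-points of a smooth connected unipotent group \cite[\S9.2]{BLR}. Hence
\begin{equation}\label{E:U}
\log_p|U(Z)|=h^1(\cO_Z)-h^1(\cO_{Z_{\mathrm{red}}}).
\end{equation}

\begin{proof}[Proof of Lemma \ref{L:growth}]
Suppose that $R$ is negative definite. Write the divisor of a nonzero regular $2$-form on $X$ as $M-Z$, where $Z$ is supported on $R$, and $M$ is effective with no component in $R$. Then $Z\cdot C\geqslant-\omega\cdot C$ for every component $C$ of $R$. The inverse of the intersection matrix has nonpositive entries, so the coefficients of $Z$ are bounded above. Thus $h^0(\omega(mR))$ is bounded. If $R$ lies in fibers of a ruling, then $\omega(mR)$ has negative degree on the generic fiber, and has no sections.

Now suppose that $R$ is not negative definite. By the Perron--Frobenius theorem, $R$ supports a nonzero effective divisor $D$ with $D\cdot C\geqslant0$ for all components $C$. Thus $D$ is nef. For $m>0$, Riemann--Roch gives
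\begin{equation}\label{E:RR}
h^0(\omega(mD))\geqslant\chi(\cO_\fX)+\tfrac12(m^2D^2+m\,\omega\cdot D).
\end{equation}
So we have the required growth if $D^2>0$ or $\omega\cdot D>0$. Assume from now on that $D^2=0$ and $\omega\cdot D\leqslant0$. Then $D$ has degree zero on each of its components.

We claim that $D$ lies in fibers of a fibration of $\fX$ over a curve. It is enough to find a linear system of positive dimension that has degree zero on $D$. Indeed, its moving part $M$ then satisfies $M\cdot D=0$. The Hodge index theorem gives $M^2=0$, so $M$ has no base points and defines the fibration.

If $\omega\cdot D<0$, then $|mD|$ is such a system for large $m$, by Riemann--Roch. If $\omega\cdot D=0$, we show that $h^0(\omega(mD))$ is unbounded (compare Ma\c sek \cite{Ma}). Suppose that it is bounded. By \eqref{E:h1} and \eqref{E:U}, the line bundles on $mD$ of degree zero on each component form a finite group of bounded order. So there is $a>0$ such that $\cO(-aD)$ is trivial on every $mD$. Let $t\in H^0(\cO_{maD})$ be the image of a trivializing section. Then $1,t,\dots,t^{m-1}$ are linearly independent. Since $\chi(\cO_{maD})=0$, we get $h^1(\cO_{maD})\geqslant m$, contradicting \eqref{E:h1}. The claim follows.

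We may assume that the fibration has connected fibers. By Zariski's lemma, the support of $D$ contains a whole fiber $F$. If $R$ has a horizontal component $H$, then $H+jF$ is nef with positive square for large $j$, and \eqref{E:RR} applies to it. If the generic fiber has positive arithmetic genus, then the direct image of $\omega$ has positive rank, so $h^0(\omega(mF))$ grows linearly. In the remaining case, $R$ lies in fibers of a ruling.
\end{proof}

\begin{prop}\label{P:Br}
The group ${}_p\Br(X)$ is finite if and only if $R$ is negative definite or lies in fibers of a ruling.
\end{prop}

\begin{proof}
Let $\nu$ be the \'etale sheaf $\cO^\times/\cO^{\times p}\simeq\Omega^1_{\log}$. The groups $H^i(\fX,\nu)$ are finite \cite{Mi}. There is an exact sequence
$$0\to\Pic(X)/p\to H^1(X,\nu)\to{}_p\Br(X)\to0,$$
whose first term is finite. Let $\nu_m\subset\nu$ be the image of $1+\cO(-mR)$. The duality theorem of \cite{JSZ}, for logarithmic $1$-forms on a surface, says that
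$$H^1(X,\nu)\ \text{ is the Pontryagin dual of }\ \varprojlim_mH^2(\fX,\nu_m).$$

The quotient $\nu/\nu_m$ is the sheaf $\cO_{mR}^\times/\cO_{mR}^{\times p}$. The kernel of the $p$-th power map on $\cO_{mR}^\times$ has a finite filtration with coherent quotients, so it has no cohomology in degrees $\geqslant2$. Also $H^2(mR,\cO^\times)=0$, since $mR$ is a proper curve over a finite field. It follows that $H^1(\fX,\nu/\nu_m)=\Pic(mR)/p$. We obtain exact sequences of finite groups
$$H^1(\fX,\nu)\to\Pic(mR)/p\to H^2(\fX,\nu_m)\to H^2(\fX,\nu).$$
The transition maps between the groups $\Pic(mR)$ are surjective. Hence ${}_p\Br(X)$ is finite if and only if $|\Pic(mR)/p|$ is bounded.

If $h^0(\omega(mR))$ is bounded, then so is $|\Pic(mR)/p|$, by \eqref{E:h1} and \eqref{E:U}. Otherwise, by Lemma \ref{L:growth}, we have $\log_p|U(mR)|\geqslant\varepsilon m-O(1)$. The group $U(mR)$ is a quotient of $H^1(mR,1+\mathcal J)$, where the ideal $\mathcal J$ of $R$ in $mR$ satisfies $\mathcal J^m=0$. So it is killed by $p^j$ for $j=\lceil\log_pm\rceil$. Its $p$-rank is therefore at least $(\varepsilon m-O(1))/j$, which tends to infinity. As $\Pic(mR)$ is finitely generated, $|\Pic(mR)/p|$ tends to infinity as well.
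\end{proof}

\noindent{\bf 2. Unramified forms of dimension six.} From now on $p=2$. To reach every $n\geqslant5$, we must realize many Brauer classes by unramified forms of small dimension. In characteristic $2$ this can be done additively.

\begin{prop}\label{P:six}
There is a subgroup of finite index in ${}_2\Br(X)$, each element of which is the Clifford invariant of a $6$-dimensional form that represents $1$ and whose class lies in $I^2_V$.
\end{prop}

\begin{proof}
Choose a $2$-basis $x,y$ of $K$. It is also a $2$-basis of each $K_v$. Let $F$ be $K$ or $K_v$, and identify $\Omega_F^1$ with $F\oplus F$ by means of the basis $dx/x$, $dy/y$. For $(a,a')\in F\oplus F$, put
$$\gamma(a,a')=x[1,a]\perp y[1,a']\perp[1,a+a'].$$
This form represents $1$ and has trivial discriminant. Its Clifford invariant is $[a,x)+[a',y)$, which is the image of $(a,a')$ in $H^2(F)$. Its Witt class is additive in $(a,a')$, because the class of $[1,a]$ is additive in $a$.

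The kernel of $\Omega_F^1\to H^2(F)$ is generated by the Artin--Schreier elements $(u^2+u,0)$ and $(0,u^2+u)$, and by the exact forms
$$(xu^2,0),\qquad(0,yu^2),\qquad(xyu^2,xyu^2),$$
where $u\in F$. The form $[1,u^2+u]$ is hyperbolic. For $a\neq0$, the element $a$ is a similarity factor of $[1,a]$. The Witt group has exponent $2$. These three facts show that $\gamma$ is hyperbolic on all the generators. So $\gamma$ induces a homomorphism
$$\gamma\colon{}_2\Br(F)\longrightarrow I^2(F),$$
which is a section of $e_2$ and is compatible with the inclusions $K\subset K_v$.

Let $\alpha\in{}_2\Br(X)$. For $v\in V$ outside a finite set $V_0$ independent of $\alpha$, the elements $x,y$ are units at $v$, and $dx,dy$ is a basis of $\Omega^1_\fX$ at $v$. Over $K_v$, the class $\alpha$ is a sum of symbols $[a_i,b_i)$ with $a_i,b_i\in K$, $v(a_i)\geqslant0$ and $v(b_i)=0$. So for $v\notin V_0$ it is represented by a pair of elements of $\cO_v$. Then $\gamma(\alpha)$ is visibly unramified at $v$.

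For $v\in V_0$, the restriction of $\alpha$ to $\kappa(v)$ is unramified at all places of $\kappa(v)$ other than the finitely many that lie over $R$. Such classes form a finite group. Hence, for $\alpha$ in a subgroup of finite index, this restriction vanishes for all $v\in V_0$. Then $\alpha$, and with it $\gamma(\alpha)$, vanishes over $K_v$. Thus $\gamma(\alpha)\in I^2_V$.
\end{proof}

\noindent{\bf 3. Proof of (i).} For odd $n$, the assertion follows from Lemma \ref{L:dict}(i) and Theorem \ref{T:seq}.

Let $n$ be even. Since $\Pic(X)$ is finitely generated, there is an affine open $X'\subset X$ with $\Pic(X')=0$. Let $V'$ be its set of prime divisors. By Lemma \ref{L:dict}(ii), each of our groups is $\Spin_n(q)$ for a form $q$ that is unramified on $V'$. Indeed, the local scalars $\lambda$ can be taken to be units at almost all places, so their valuations define a divisor on $X'$, which is principal.

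Let $q,q'$ be two such forms with $C_0(q)\simeq C_0(q')$. The common center of these algebras defines an \'etale double cover $Y'\to X'$. We have $q-q'\in I^2_{V'}$, and $e_2(q-q')$ lies in the kernel of $\Br(X')\to\Br(Y')$. This kernel is finite by the Hochschild--Serre spectral sequence, since $\cO(Y')^\times$ and $\Pic(Y')$ are finitely generated. By Theorem \ref{T:seq} for $V'$, there are only finitely many possibilities for $q-q'$.

\vskip2mm

\noindent{\bf 4. Proof of (ii) and (iii).} Suppose first that $R$ is not negative definite and does not lie in fibers of a ruling. By Propositions \ref{P:Br} and \ref{P:six}, there are infinitely many $6$-dimensional forms in $I^2_V$ that represent $1$ and have distinct Clifford invariants. In particular, they are pairwise non-similar. Adding hyperbolic planes and applying Lemma \ref{L:dict}, we get $N_n=\infty$ for every $n\geqslant5$.

In the other cases ${}_2\Br(X)$ is finite. Then $I^2_V$ is finite by Theorem \ref{T:seq}, so $N_n<\infty$ for odd $n$. This proves (iii).

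Let $n$ be even. Suppose that $R$ lies in fibers of a ruling and is not negative definite. Then $R$ contains a whole fiber, so the image of $X$ is an affine curve. This curve has infinitely many Artin--Schreier covers $z^2+z=a$, and they remain distinct over $K$. The forms $[1,a]$, with hyperbolic planes added, are unramified on $V$ and have distinct discriminants. So $N_n=\infty$.

Finally, let $R$ be negative definite. Over a finite field, $R$ can be contracted projectively \cite[Theorem 2.9]{Ar}. So $X$ is the complement of a finite set in a normal projective surface $S$. Choose an ample effective divisor $A\subset S$ contained in $X$. Let $Y\to X$ be a connected \'etale double cover, and let $S'$ be the normalization of $S$ in $Y$. The preimage of $A$ in $S'$ is ample, hence connected. So $H^1(X,\Z/2)$ embeds in the finite group $H^1(A,\Z/2)$, and there are only finitely many \'etale double covers $Y$.

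Each component of such a $Y$ is again the complement of a finite set in a normal projective surface. It therefore has a smooth compactification with negative definite boundary, and ${}_2\Br(Y)$ is finite by Proposition \ref{P:Br}. If $\Spin_n(q)$ has good reduction on $V$, then by purity the center of $C_0(q)$ defines one of the covers $Y$, and $[C_0(q)]\in{}_2\Br(Y)$. So there are finitely many possibilities for $C_0(q)$, and $N_n<\infty$ by (i). \hfill$\Box$

\section{Proof of Theorem \ref{T:count}}\label{S:count}

If $\mathrm{char}\,K\neq2$, the group ${}_2\Br(X)$ is finite; see \cite[\S4]{CRR}.

\vskip2mm

\noindent{\bf 1. Proof of (i).} If $r=0$, Theorem \ref{T:seq} gives $|I^2_V|=2^{b-e}|{}_2\Br(X)|$. For large odd $n$, each of these finitely many classes is represented by an isotropic form of dimension $n+1$, and such a form represents $1$. So $N_n=|I^2_V|$ by Lemma \ref{L:dict}(i).

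If $\mathrm{char}\,K>0$, then $K$ is a $C_3$-field. So for odd $n\geqslant7$ every class is represented by a form $\varphi$ of dimension $n+1$, and the equation $\varphi(x)=z^2$ has a nonzero solution. Whether or not $z=0$, it follows that $\varphi$ represents $1$. \hfill$\Box$

\vskip2mm

\noindent{\bf 2. Dimension and signature.} For the rest of this section, $\mathrm{char}\,K\neq2$. Let $W(K)$ be the Witt group of forms of all dimensions, and let $\dan w$ be the dimension of the anisotropic form in the class $w$. We consider classes $w$ whose signature $s(w)$ is constant on each component of $X(\R)$.

\begin{lemma}\label{L:dim}
For such a class, $\dan w\geqslant\|s(w)\|$. Moreover, $\dan(mw)=m\|s(w)\|$ for some $m\geqslant1$.
\end{lemma}

\begin{proof}
If $r=0$, then $W(K)$ is torsion and there is nothing to prove. Let $r>0$ and $s=s(w)$, and let $q$ be any form with signature $s$. Clearly $\dim q\geqslant|s_i|$ for all $i$. Let $v$ be a prime divisor of $\fX$ whose residue field is a real number field. Write $q=q_0\perp\pi q_1$ over $K_v$, where $q_0,q_1$ have unit coefficients. At a real place $j$ of $\kappa(v)$, the reductions of $q_0$ and $q_1$ have signatures $(s_j^++s_j^-)/2$ and $\pm(s_j^+-s_j^-)/2$. Bounding $\dim q_0$ and $\dim q_1$ separately, we get $\dim q\geqslant\|s\|$.

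Now choose $q$ of least dimension among the forms with signature $s$. Then no multiple of $q=\langle a_1,\dots,a_d\rangle$ is isotropic. For otherwise $\sum a_it_i=0$ for some sums of squares $t_i$, not all zero. Replacing $a_i$ by $a_it_i$ whenever $t_i\neq0$ would give an isotropic form with the same signature and dimension.

The theorem of Br\"ocker and Prestel (\cite{Br}, \cite[\S8]{Pr}) says that such a form is either definite at some ordering, or has no isotropic multiple over the henselization at some nontrivial valuation with real residue field. In the first case, $\dim q=|s_i|$ for some $i$. In the second, the valuation is one of the $v$ above. By the Hasse--Minkowski theorem, each of the reductions of $q_0$ and $q_1$ is then zero-dimensional or definite at some real place. So
$$\dim q=\tfrac12\bigl(|s_j^++s_j^-|+|s_{j'}^+-s_{j'}^-|\bigr)$$
for some real places $j,j'$ of $\kappa(v)$. If $v\in V$, then $s$ has no jump at these points, and the right side is one of the $|s_i|$. In all cases $\dim q=\|s\|$. Finally, $w-q$ has zero signature, so $mw=mq$ for some $m\geqslant1$.
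\end{proof}

\begin{lemma}\label{L:coset}
Let $\cW\subset W(K)$ be a finitely generated group of such classes, and let $A$ be a coset of a subgroup $\cW_0\subset\cW$. For large $n$, the number of $w\in A$ represented by a form of dimension $n$ is a quasi-polynomial in $n$. Moreover, $\dan w\leqslant\|s(w)\|+O(1)$ for $w\in A$.
\end{lemma}

\begin{proof}
The inequality $\|s(w)\|\leqslant t$ defines a pointed rational polyhedral cone in $(\cW_0\otimes\R)\times\R$. By Lemma \ref{L:dim}, it is spanned by finitely many pairs $(w_j,n_j)$, where $w_j\in\cW_0$ is represented by a form of dimension $n_j>0$. Let $M_0$ be the monoid generated by these pairs, and put
$$M=\{(w,n)\in A\times\Z:\ n\geqslant\|s(w)\|,\ \ n\equiv\dim w\ (\mathrm{mod}\ 2)\}.$$
The inequality defines a polyhedron which is the sum of a bounded polytope and our cone. So $M$ is a finite union of translates of $M_0$. In other words, the vector space with basis $M$, graded by $n$, is a finitely generated module over the polynomial ring on variables of degrees $n_j$.

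Let $M_1\subset M$ be the set of pairs $(w,n)$ such that $w$ is represented in dimension $n$. It is stable under $M_0$, so it spans a graded submodule. This submodule is finitely generated, and its Hilbert function is eventually a quasi-polynomial.

For the last assertion, choose a constant $C$ such that $\dan w\leqslant n+C$ for each of the finitely many generators $(w,n)$ of $M$. This inequality is preserved by adding elements of $M_0$, so it holds on all of $M$. Now take the least $n$ for a given $w$.
\end{proof}

\noindent{\bf 3. Odd $n$.} By Lemma \ref{L:dict}(i), $N_n$ is the number of elements of the coset $I^2_V-\langle1\rangle$ that are represented in dimension $n$. The group $I^2_V$ is finitely generated by Theorem \ref{T:seq}. So Lemma \ref{L:coset} shows that $N_n$ is eventually a quasi-polynomial. It also shows that, for some constant $C$,
$$|\{\varphi\in I^2_V:\|s(\varphi)\|\leqslant n-C\}|\ \leqslant\ N_n\ \leqslant\ |\{\varphi\in I^2_V:\|s(\varphi)\|\leqslant n+1\}|.$$

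Suppose that $r>0$. For each $\alpha\in{}_2\Br(X)$, the vectors $s$ with $(\alpha,s)\in Q$ form a coset of $(8\Z)^r$. Hence $Q$ has
$$|{}_2\Br(X)|\cdot\mathrm{vol}(P)\cdot(n/8)^r+O(n^{r-1})$$
elements with $\|s\|\leqslant n$. The subgroup $\ker\delta$ has index $2^e$ in $Q$, and the fibers of $I^2_V\to\ker\delta$ have $2^b$ elements. This proves (ii), and also (iii) for odd $n$.

\vskip2mm

\noindent{\bf 4. Even $n$.} The group $\Pic(X)$ is finitely generated; see \cite[\S4]{CRR}. So we can choose an affine open $X'\subset X$ with $\Pic(X')=0$ on which $2$ is invertible. Let $V'$ be its set of prime divisors. Let $\cW\subset W(K)$ be the group of even-dimensional classes unramified on $V'$. It is finitely generated, since $I^2_{V'}$ is, and $\cW/I^2_{V'}$ embeds in the finite group $H^1(X',\Z/2)$.

As in \S\ref{S:two}.3, each group counted by $N_n$ comes from a class in $\cW$. For $w\in\cW$, let $o(w)$ be the number of classes in $\cW$ similar to $w$. It is finite, because similarity preserves the absolute value of the signature. Then
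\begin{equation}\label{E:even}
N_n=\sum_w\frac1{o(w)},
\end{equation}
where $w$ runs over the classes in $\cW$ that are represented in dimension $n$ and satisfy the condition of Lemma \ref{L:dict}(ii) at the finitely many $v\in V\setminus V'$.

If $\mathrm{char}\,\kappa(v)\neq2$, this condition says that one of the two residues of $w$ at $v$ vanishes. If $\mathrm{char}\,\kappa(v)=2$, it depends only on the image of $w$ in the torsion group $W(K_v)$, and the image of $\cW$ there is finite. In either case it defines a finite union of cosets of subgroups of $\cW$.

Let $J(w)$ be the set of components of $X'(\R)$ on which $s(w)=0$. We claim that $o(w)$ depends only on $J(w)$ and on the class of $w$ modulo $\cW\cap I^4(K)$. This subgroup contains $16\cW$, so it has finite index.

To prove the claim, let $w'=w+u$ with $u\in\cW\cap I^4(K)$ and $J(w')=J(w)=J$. Then $u$ has zero signature on $J$. Note that $o(w)$ is the index of the stabilizer of $w$ in the group
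$$\Lambda(w)=\{\lambda\in K^\times:\ v(\lambda)\text{ is even for all }v\in V'\text{ with }w_{K_v}\neq0\}.$$
If $w_{K_v}=0$, then all real points of $v$ lie on components in $J$. So $u_{K_v}=0$ by \eqref{E:I4}, and $w'_{K_v}=0$. If $\lambda w=w$, then $\lambda$ is positive at all orderings outside $J$. So $\lambda u=u$ by \eqref{E:I4}, and $\lambda w'=w'$. By symmetry, $\Lambda(w)=\Lambda(w')$ and the two stabilizers coincide. The claim follows.

By inclusion and exclusion, \eqref{E:even} is now a finite rational linear combination of counting functions of cosets. Lemma \ref{L:coset}, applied to $X'$, shows that it is eventually a quasi-polynomial.

It remains to find the degree. For the classes occurring in \eqref{E:even}, the absolute value of the signature is at most $n$ and is constant on each component of $X(\R)$. So $N_n=O(n^r)$. Conversely, by Lemma \ref{L:coset}, every $\varphi\in I^2_V$ with $\|s(\varphi)\|\leqslant n-C$ is represented in dimension $n$. The signatures of the elements of $I^2_V$ form a lattice of rank $r$, and a similarity class accounts for at most $2^r$ of them. So $N_n$ is bounded below by a positive multiple of $n^r$. \hfill$\Box$

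\vskip2mm

\noindent{\bf 5. Examples.} (a) Let $X=\mathbb G_m^2\subset\mathbb P^1\times\mathbb P^1$ over a finite field of odd order, with coordinates $x,y$. Let $u$ be a nonsquare constant. The group ${}_2\Br(X)$ has the basis $(u,x)$, $(u,y)$, $(x,y)$, and $\Gamma$ is a square. So $N_n=16$ for odd $n\geqslant7$.

\smallskip

(b) Let $X=\mathrm{Spec}\,\Z[\frac12,t,(t^2-2)^{-1}]$. Here $\Gamma$ is a tree, and $r=3$. The Gysin sequence gives
$$|{}_2\Br(X)|=|{}_2\Br(\Z[\tfrac12])|\cdot|H^1(\Z[\tfrac12,\sqrt2],\Z/2)|=2\cdot8.$$
The two real points $\pm\sqrt2$ lie on the same component of $R$. So $P$ is the part of the cube $[-1,1]^3$ where $2|s_2|+|s_1-s_3|\leqslant2$, the index $2$ referring to the bounded interval. Its volume is $16/3$. Hence $N_n=n^3/6+O(n^2)$ for odd $n$.

\section{Groups of type $\mathsf G_2$}\label{S:G2}

For these groups there is no Clifford invariant, and characteristic $2$ behaves like any other.

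\begin{cor}
Let $K$ be a 2-dimensional global field of any positive characteristic. Then exactly $2^b$ isomorphism classes of $K$-groups of type $\mathsf G_2$ have good reduction on $V$.
\end{cor}

\begin{proof}
Groups of type $\mathsf G_2$ correspond to octonion algebras, and these are classified by their norm forms, which are the $3$-fold Pfister forms \cite[\S33]{KMRT}. Since $K$ is a $C_3$-field, every class in $I^3(K)$ is represented by an $8$-dimensional form that represents $1$. By the Arason--Pfister theorem, this is a Pfister form.

Octonion algebras over the global function field $\kappa(v)$ are split. So, by Hensel's lemma, a group has good reduction at $v$ if and only if it splits over $K_v$. The groups to be counted thus correspond to the classes in $I^3(K)$ that vanish over all $K_v$ with $v\in V$. By \S\ref{S:seq}.1, these form the group $H_1(\Gamma,\Z/2)$.
\end{proof}

\end{document}
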